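\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lim}{Lim}

\title{Hitchin Boundary Currents and Walks on a Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reid proved that the dual space of a discrete tropical rank $n$ geodesic current, and in particular of a discrete boundary current of the $\SL_n\R$ Hitchin component, is a polyhedral complex of dimension at most $n-1$. He also proved that no boundary current contains $n$ positively crossing geodesics. We deduce both theorems from one elementary inequality, which holds because a closed walk on a cycle consists of backtracks and full turns. The inequality also gives a uniform bound on crossings at every point of the Hitchin component.
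\end{abstract}

\tableofcontents

\section{Introduction}
Fix a closed oriented surface $S$ of genus at least $2$, with fundamental group $\Gamma$. A point of Thurston's boundary of Teichm\"uller space has two descriptions. It is a projective geodesic current whose geodesics do not cross \cite{Bon88}, and it is an action of $\Gamma$ on the $\R$-tree dual to that current \cite{MS91}.

Reid \cite{Rei25} carried both pictures over to the Hitchin component $\Hit^n(S)$ of representations of $\Gamma$ in $\SL_n\R$, $n\geq 2$ \cite{Hit92}. Geodesics may now cross, but only in restricted patterns, and the tree becomes a space of higher dimension. This paper gives one short proof of the restriction on crossings and of the bound on the dimension.

\subsection{Currents at infinity}
Let $\G$ be the space of ordered pairs of distinct points of the circle $\partial\Gamma$. An (oriented) \textbf{geodesic current} is a $\Gamma$-invariant Radon measure on $\G$. Currents are given the weak topology.

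A Hitchin representation $\rho$ has continuous equivariant limit maps $\xi:\partial\Gamma\to\mathbb{P}(\R^n)$ and $\xi^*:\partial\Gamma\to\mathbb{P}((\R^n)^*)$, and $\xi^*(x)$ annihilates $\xi(y)$ exactly when $x=y$ \cite{Lab06}. Choose unit vectors $\hat\xi^*(x)$ and $\hat\xi(y)$ in these lines, and put
\[m_\rho(x,y)=\log|\langle\hat\xi^*(x),\hat\xi(y)\rangle|.\]
There is a current $\mu=\mu_\rho$ such that, with $m=m_\rho$,
\begin{equation}\label{box}
\mu([x,x']\times[y,y'])=m(x,y)+m(x',y')-m(x,y')-m(x',y)
\end{equation}
whenever $x,x',y,y'$ are in cyclic order \cite{Lab07,BCLS18}. A nonzero current is a \textbf{boundary current} of $\Hit^n(S)$ if its projective class is a limit of classes $[\mu_\rho]$ without being one of them.

All minors of size $n+1$ of the pairing $\langle\hat\xi^*(x),\hat\xi(y)\rangle$ vanish. These are Labourie's relations \cite{Lab07}. Reid says that a current is \textbf{tropical rank $n$} when it obeys their tropical version (Definition \ref{rank}).

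\begin{theorem}[{\cite[Theorem 1]{Rei25}}]\label{crossing theorem}
Let $\mu$ be a tropical rank $n$ current or a boundary current of $\Hit^n(S)$. Then $\supp(\mu)$ does not contain points $(u_1,v_1),\dots,(u_n,v_n)$ in the cyclic order $u_1<\dots<u_n<v_1<\dots<v_n$.
\end{theorem}

The case $n=2$ goes back to Bonahon \cite{Bon88}. For limits of cubic differential rays in $\Hit^3(S)$, Pozzetti and Shi \cite{PS26} have given another proof, by flat geometry, which takes the analytic description of these limits as input.

\subsection{Dual spaces at infinity}
Dual spaces of currents were defined and studied in \cite{BIPP21,DM22} with the help of a hyperbolic metric. Reid's \textbf{universal asymmetric dual space} $X_\mu$ needs no metric; we recall it in Definition \ref{dual}. The central result of \cite{Rei25} bounds its dimension.

\begin{theorem}[{\cite[Theorem 2]{Rei25}}]\label{dimension theorem}
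Let $\mu$ be a current with discrete support which is tropical rank $n$, or is a boundary current of $\Hit^n(S)$. Then $X_\mu$ is a polyhedral complex of dimension at most $n-1$.
\end{theorem}

Reid also identifies $X_\mu$ for measured laminations and for cubic differential currents. Those are separate results, and we do not treat them.

\subsection{Description of the argument}
Given a cyclic chain of points $(x_i,y_i)$ in $\G$, we compare each term of a determinant with the diagonal term. A permutation becomes a family of closed walks on a cycle. A backtrack costs the measure of a box, and a full turn costs, up to sign, the holonomy of a loop. If all these costs are positive, the diagonal term beats every other. Theorem \ref{crossing theorem} is the case where full turns are impossible. For Theorem \ref{dimension theorem}, the chain consists of the atoms which a point of $X_\mu$ splits, all rotated by the same small amount.

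In \cite{Rei25} the two theorems have different proofs. The first uses the Bruhat order. The second constructs a new potential from each point of $X_\mu$, checks it on contractible and on winding loops by inclusion--exclusion, and then selects test points in its zero set. Lemma \ref{walk} replaces the Bruhat order and the new potential, and our test points are explicit.

The definitions are Reid's, as are the idea of testing a determinant on points interlaced with the given geodesics and the description of the cells of $X_\mu$ by cubes. Positivity in \eqref{box} is the Monge condition of combinatorial optimization \cite{BKR96}. Charging a permutation for the gaps it crosses goes back, on the line, to Gilmore and Gomory \cite{GG64}. Monge costs on the circle are studied by lifting to the line in \cite{DSS10}, and Lemma \ref{walk} is in the spirit of these two works. For finite matrices, the link between tropical rank and dimension is in \cite{DSS05}.

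\subsection{Future directions}
\begin{itemize}
\item What is the best constant in Lemma \ref{crossing boxes} for each $n$?
\item Can chains be used to bound the dimension of $X_\mu$ when $\mu$ is not discrete? Such a bound is expected in \cite{Rei25}.
\end{itemize}

\section{Potentials and geodesic currents}
This section recalls the definitions in coordinates. Identify the oriented circle $\partial\Gamma$ with $\R/\Z$. Then $\G$ is the quotient of the convex strip
\[\Omega=\{(x,y)\in\R^2: x<y<x+1\}\]
by the translation $(1,1)$. We lift measures and functions without changing their names. A \textbf{box} is a rectangle $[x,x']\times[y,y']$ contained in $\Omega$. A rectangle is a box as soon as its upper left and lower right corners lie in $\Omega$. Let $D\subset\R$ be the lift of the set of points of $\partial\Gamma$ fixed by no nontrivial element of $\Gamma$. Its complement is countable.

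\subsection{Potentials and holonomy}
\begin{definition}
A \textbf{potential} for a current $\mu$ is a real function $m$ on the pairs of distinct points of $D/\Z$ which satisfies \eqref{box} for all boxes with corners in $D^2$. We set $m(x,x)=-\infty$.
\end{definition}

Applying \eqref{box} to degenerate boxes shows that horizontal and vertical lines with coordinate in $D$ have measure zero.

Take sequences $x_{i-1}<x_i$ and $y_{i-1}\leq y_i$ in $D$, indexed by $\Z$, with $x_{i+k}=x_i+1$ and $y_{i+k}=y_i+1$. Joining the segments $[x_{i-1},x_i]\times\{y_i\}$ by vertical segments gives a \textbf{staircase} $l$. If $l\subset\Omega$, its \textbf{holonomy} is
\[h(l)=\sum_{i=1}^k \big(m(x_i,y_i)-m(x_{i-1},y_i)\big),\]
and $\nu_l$ denotes the restriction of $\mu$ to the region below $l$. Two staircases in $\Omega$ can be subdivided so as to have the same $x_i$. Applying \eqref{box} to the boxes between them gives
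\begin{equation}\label{green}
h(l)-h(l')=(\nu_l-\nu_{l'})(\G).
\end{equation}

In \cite{Rei25} potentials come from bundles. Let $\G^\circ$ be $\G$ with the axes $(\gamma^-,\gamma^+)$ of group elements removed. An \textbf{equivariant bundle with curvature $\mu$} is a $\Gamma$-equivariant principal $\R$-bundle on $\G^\circ$, with invariant parallel transport along horizontal and vertical segments, such that the clockwise holonomy around a box with boundary in $\G^\circ$ is its measure. No continuity is required. Choose a flat section over each horizontal line and each vertical line with coordinate in $D$. The horizontal section minus the vertical one is a potential for $\mu$, and $h(l)$ is the holonomy of the bundle around $l$. We call such a potential \textbf{equivariant}. Other choices of sections add a function $f(x)+g(y)$, which affects nothing below.

\begin{definition}\label{rank}
A potential $m$ is \textbf{tropical rank $n$} if, for all $x_1,\dots,x_{n+1}$ and $y_1,\dots,y_{n+1}$ in $D$, at least two permutations $\sigma$ maximize $\sum_i m(x_i,y_{\sigma(i)})$. A current is \textbf{tropical rank $n$} if it has an equivariant potential with this property.
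\end{definition}

\subsection{The dual space}
Write $(x',y')<(x,y)$ in $\G$ when $x<x'<y'<y$ cyclically. In $\Omega$, smaller points lie to the lower right. A measure $0\leq\nu\leq\mu$ is a \textbf{lower submeasure} if it equals $\mu$ on $\{q:q<p\}$ for every $p\in\supp(\nu)$. It is \textbf{admissible} if $\nu-\nu_l$ has finite total variation on $\G$ for a staircase $l\subset\Omega$. Its holonomy is then
\begin{equation}\label{holonomy}
h(\nu)=h(l)+(\nu-\nu_l)(\G).
\end{equation}
By local finiteness and \eqref{green}, neither notion depends on $l$.

\begin{definition}\label{dual}
Let $\mu$ have an equivariant potential. The \textbf{dual space} $X_\mu$ is the set of admissible lower submeasures $\nu$ with $h(\nu)=0$.
\end{definition}

All equivariant potentials of $\mu$ give the same $h$ \cite[Section 2]{Rei25}. This fact makes the notation $X_\mu$ unambiguous, and has no other role here.

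\subsection{Rescaling}
We will need the standard fact that the currents $\mu_\rho$ blow up at the boundary. It rests on two published results. First, a sequence in $\Hit^n(S)$ along which the eigenvalues of each group element stay bounded has a convergent subsequence \cite{Par12}. Second, the limit maps depend continuously on the representation \cite{GW12}.

\begin{lemma}\label{scale}
If $\mu$ is a boundary current, then $\mu=\lim\mu_{\rho_N}/R_N$ for some Hitchin representations $\rho_N$ and some $R_N\to\infty$.
\end{lemma}
\begin{proof}
By definition $\mu$ is such a limit with $R_N>0$. For $\gamma\neq1$ and $\gamma^-<x<\gamma^+$, equivariance and \eqref{box} give
\[\mu_\rho([x,\gamma x]\times[\gamma^+,\gamma^-])=\log|\lambda_1/\lambda_n|>0,\]
where $\lambda_1$ and $\lambda_n$ are the eigenvalues of $\rho(\gamma)$ of largest and smallest modulus. So if $R_N$ were bounded along a subsequence, the eigenvalues would be too. After extracting and conjugating, $\rho_N\to\rho$ and $\mu_{\rho_N}\to\mu_\rho\neq0$. Then $[\mu]=[\mu_\rho]$, which is excluded.
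\end{proof}

\section{Chains and tropical rank $n$}
Here we prove the inequality behind both theorems, and deduce Theorem \ref{crossing theorem}. Let $m$ be a potential for a current $\mu$.

\subsection{Backtracks and turns}
\begin{definition}
A \textbf{$k$-chain} is a sequence $(x_i,y_i)_{i\in\Z}$ in $\Omega\cap D^2$, strictly increasing in each coordinate, with $(x_{i+k},y_{i+k})=(x_i+1,y_i+1)$. Put $B_i=[x_{i-1},x_i]\times[y_{i-1},y_i]$. Let $l^+$ and $l^-$ be the staircases along the tops and the bottoms of the $B_i$ (see Figure \ref{picture}). The \textbf{gap} of the chain is
\[\delta=\min\{\mu(B_1),\ \dots,\ \mu(B_k),\ h(l^+),\ -h(l^-)\},\]
where a term counts as $+\infty$ if its rectangle or staircase is not contained in $\Omega$.
\end{definition}

\begin{lemma}\label{walk}
If a $k$-chain has gap $\delta>0$, then every permutation $\sigma\neq\mathrm{id}$ of $\Z/k$ satisfies
\[\sum_{i=1}^k m(x_i,y_i)-\sum_{i=1}^k m(x_i,y_{\sigma(i)})\geq\delta.\]
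\end{lemma}
\begin{proof}
Define the cost of a jump from $i\in\Z$ to $j\in\Z$ by
\[c(i,j)=m(x_j,y_j)-m(x_i,y_j)\]
if $(x_i,y_j)\in\Omega$, and $c(i,j)=+\infty$ otherwise. The terms in the definition of $\delta$, infinite or not, are the costs of the backtracks and of the two full turns:
\begin{gather*}
c(i-1,i)+c(i,i-1)=\mu(B_i),\\
\sum_{i=1}^k c(i-1,i)=h(l^+),\qquad \sum_{i=1}^k c(i,i-1)=-h(l^-).
\end{gather*}
Suppose $c(i,j)$ is finite and $r$ lies between $i$ and $j$. Then $(x_i,y_j)$ and $(x_r,y_r)$ are, in some order, the upper left and lower right corners of a box. By \eqref{box} its measure is $c(i,j)-c(i,r)-c(r,j)$. Hence
\begin{equation}\label{split}
c(i,j)\geq c(i,r)+c(r,j).
\end{equation}

We may assume that every $m(x_i,y_{\sigma(i)})$ is finite. Then $\sigma(i)$ has a lift $j_i\in\Z$ with $(x_i,y_{j_i})\in\Omega$, and the difference to be bounded is $\sum_{i=1}^k c(i,j_i)$. Break each jump into unit steps, which by \eqref{split} does not increase the cost. Counting modulo $k$, let there be $p_i$ steps from $i-1$ to $i$ and $q_i$ steps from $i$ to $i-1$. As $\sigma$ is a permutation, each vertex of $\Z/k$ is entered as often as it is left. Thus $p_i+q_{i+1}=p_{i+1}+q_i$, and $w=p_i-q_i$ does not depend on $i$. The steps can therefore be grouped into backtracks and $|w|$ full turns. There is at least one group, and each costs at least $\delta$.
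\end{proof}

Set $C=\log((n+1)!)$.

\begin{lemma}\label{gap}
Every $(n+1)$-chain has gap $\delta\leq0$ if $m$ is tropical rank $n$, and gap $\delta\leq C$ if $m=m_\rho$ with $\rho\in\Hit^n(S)$.
\end{lemma}
\begin{proof}
Suppose $\delta>0$. By Lemma \ref{walk} the identity is the only maximizing permutation, so $m$ is not tropical rank $n$. If $m=m_\rho$, expand the vanishing determinant of the $(n+1)\times(n+1)$ matrix $\langle\hat\xi^*(x_i),\hat\xi(y_j)\rangle$. The diagonal term is nonzero, and each other term is at most $e^{-\delta}$ times as large in modulus. Hence $1\leq(n+1)!\,e^{-\delta}$.
\end{proof}

\subsection{Self-intersection}
\begin{lemma}\label{crossing boxes}
Let $x_0<\dots<x_n<y_0<\dots<y_n<x_0+1$ be points of $D$, and let $B_i=[x_{i-1},x_i]\times[y_{i-1},y_i]$. Then $\min_{1\leq i\leq n}\mu(B_i)$ is zero if $\mu$ is tropical rank $n$, and is at most $C$ if $\mu=\mu_\rho$ with $\rho\in\Hit^n(S)$.
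\end{lemma}
\begin{proof}
Extend the points $(x_i,y_i)$ periodically to an $(n+1)$-chain. The rectangles $B_1,\dots,B_n$ are boxes. The corners $(x_n,y_0+1)$ and $(x_0+1,y_n)$ of $B_{n+1}$ are both outside $\Omega$, so $B_{n+1}$, $l^+$ and $l^-$ all leave $\Omega$. The minimum in question is thus the gap, and Lemma \ref{gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crossing theorem}]
Given such support points, choose boxes as in Lemma \ref{crossing boxes} with $(u_i,v_i)$ in the interior of $B_i$. All $n$ interiors have positive measure, so $\mu$ is not tropical rank $n$. If $\mu$ were a boundary current, Lemma \ref{scale} and lower semicontinuity of the measure of an open set would give $\mu_{\rho_N}(B_i)\to\infty$ for every $i$. This also contradicts Lemma \ref{crossing boxes}.
\end{proof}

\begin{remark}
In Lemma \ref{crossing boxes} one may replace $C$ by $\log 9$, for every $n$. Rescale the rows and columns of $M_{ij}=\langle\hat\xi^*(x_i),\hat\xi(y_j)\rangle$, $0\leq i,j\leq n$, so that $|M_{ii}|=1$ and $|M_{i-1,i}|=|M_{i,i-1}|=e^{-\mu_\rho(B_i)/2}$. Then \eqref{split} gives $|M_{ij}|\leq e^{-|i-j|\delta/2}$. If $\delta\geq\log9$, the off-diagonal moduli in each row sum to less than $2\sum_{d\geq1}3^{-d}=1$, so $M$ would be invertible. Related criteria for positive matrices appear in \cite{KV06,GN18}.
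\end{remark}

\section{From a current to a polyhedral complex}
This section proves Theorem \ref{dimension theorem}. From now on $\supp(\mu)$ is discrete, and we call its points \textbf{atoms}. A compact subset of $\G$ contains finitely many atoms.

Every atom is the axis of a group element. Indeed, for a hyperbolic metric on $S$, infinitely many elements of $\Gamma$ move the corresponding geodesic so that it meets a given compact fundamental domain. Only finitely many atoms meet that domain, so the stabilizer is nontrivial. Axes with one common endpoint have both endpoints in common. Hence \emph{distinct atoms differ in both coordinates}.

\subsection{Shared points}
An atom $p$ is a \textbf{shared point} of a lower submeasure $\nu$ if $0<\nu(p)<\mu(p)$. In that case $\nu(q)=\mu(q)$ for all $q<p$, and $\nu(q)=0$ for all $q>p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
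\fill[gray!15] (0,0) rectangle (1.5,1);
\fill[gray!15] (1.5,1) rectangle (2.9,2.2);
\fill[gray!15] (2.9,2.2) rectangle (4.6,3.2);
\draw[very thick] (0,0)--(0,1)--(1.5,1)--(1.5,2.2)--(2.9,2.2)--(2.9,3.2)--(4.6,3.2);
\draw[very thick,dashed] (0,0)--(1.5,0)--(1.5,1)--(2.9,1)--(2.9,2.2)--(4.6,2.2)--(4.6,3.2);
\fill (1.3,0.8) circle (1.6pt) node[left] {$g_1$};
\fill (2.7,2.0) circle (1.6pt) node[left] {$g_2$};
\fill (4.4,3.0) circle (1.6pt) node[left] {$g_3$};
\node at (0.4,0.3) {$B_1$};
\node at (1.9,1.3) {$B_2$};
\node at (3.3,2.5) {$B_3$};
\node[above] at (2.1,2.2) {$l^+$};
\node[below] at (2.3,1) {$l^-$};
\node at (0.4,2.6) {$\nu=0$};
\node at (4.1,0.7) {$\nu=\mu$};
\end{tikzpicture}
\caption{The chain obtained by rotating the shared points $g_i$. Its two staircases lie on opposite sides of $\nu$.}
\label{picture}
\end{figure}

\begin{lemma}\label{shared}
If some $\nu\in X_\mu$ has $n+1$ distinct shared points, then some $(n+1)$-chain has positive gap.
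\end{lemma}
\begin{proof}
List the lifts of these points as $g_i=(u_i,v_i)\in\Omega$, $i\in\Z$, with $u_i$ strictly increasing. No shared point is less than another, so $v_i$ is strictly increasing too. Consider the $(n+1)$-chain
\[(x_i,y_i)=(u_i+\epsilon,v_i+\epsilon),\]
where $\epsilon>0$ is small and is chosen so that all coordinates lie in $D$. The atom $g_i$ is interior to $B_i$, so the terms $\mu(B_i)$ of the gap are positive.

Suppose $l^+\subset\Omega$. The curve $\Lambda=l^+-(\epsilon,\epsilon)$ does not depend on $\epsilon$, lies in $\Omega$, and has compact image in $\G$. Each of its points shares a coordinate with some $g_i$, so it contains no other atoms. Each atom above it is greater than some $g_i$, and so has no $\nu$-mass. For small $\epsilon$, sliding $\Lambda$ to $l^+$ passes over no other atom and leaves the $g_i$ below. Therefore $\nu\leq\nu_{l^+}$, with strict inequality at the $g_i$. By \eqref{holonomy},
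\[h(l^+)>h(\nu)=0.\]

Likewise, suppose $l^-\subset\Omega$. For small $\epsilon$, each atom below $l^-$ is less than some $g_i$, while the $g_i$ lie above $l^-$. Therefore $\nu_{l^-}\leq\nu$, strictly at the $g_i$, and $h(l^-)<0$. So every term of the gap is positive.
\end{proof}

\begin{lemma}\label{complex}
Suppose $\mu$ has an equivariant potential for which all $(n+1)$-chains have gap at most $0$. Then $X_\mu$ is a polyhedral complex of dimension at most $n-1$.
\end{lemma}
\begin{proof}
View $X_\mu$ inside the cube $\prod_p[0,\mu(p)]$, where $p$ runs over the atoms. Let $F$ be the set of shared points of $\nu\in X_\mu$. By Lemma \ref{shared}, $|F|\leq n$. The smallest face $Q_\nu$ of the cube containing $\nu$ consists of the $\nu'$ which agree with $\nu$ off $F$.

Each $\nu'\in Q_\nu$ is a lower submeasure. Indeed, if $\nu'(p)>0$ and $q<p$, then $\nu(p)>0$, so $\nu(q)=\mu(q)$; thus $q\notin F$ and $\nu'(q)=\mu(q)$. Also $\nu'$ is admissible, with $h(\nu')=\nu'(F)-\nu(F)$. Hence
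\[P_\nu:=X_\mu\cap Q_\nu=\{\nu'\in Q_\nu:\nu'(F)=\nu(F)\}\]
is a convex polytope of dimension $\max(|F|-1,0)\leq n-1$.

These polytopes cover $X_\mu$. A nonempty face of $P_\nu$ is its intersection with a face of the cube, and equals $P_{\nu'}$ for any $\nu'$ in its relative interior. Two faces of the cube are disjoint or meet in a common face, so the same holds for the $P_\nu$.
\end{proof}

Lemmas \ref{gap} and \ref{complex} prove Theorem \ref{dimension theorem} for tropical rank $n$ currents, which is the full statement of \cite[Theorem 2]{Rei25}.

\subsection{Boundary currents}
To cover boundary currents without quoting that they are tropical rank $n$, we check the hypothesis of Lemma \ref{complex} directly.

\begin{lemma}\label{limit}
A discrete boundary current $\mu$ of $\Hit^n(S)$ has an equivariant potential for which all $(n+1)$-chains have gap at most $0$.
\end{lemma}
\begin{proof}
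Take $\rho_N$ and $R_N$ from Lemma \ref{scale}. Write $m_N=m_{\rho_N}$, and let $h_N$ be its holonomy. Since atoms are axes, $\mu_{\rho_N}(B)/R_N\to\mu(B)$ for every box $B$ with boundary in $\G^\circ$. By \eqref{green}, $(h_N(l)-h_N(l'))/R_N$ converges for any two staircases in $\Omega$.

Choose an $(n+1)$-chain with $x_i<y_i<x_{i+1}$ for all $i$. Its upper staircase $l$ lies in $\Omega$, while its rectangles and its lower staircase do not. So $h_N(l)\leq C$ by Lemma \ref{gap}. For the chain $(y_i,x_i+1)$ only the lower staircase $l'$ lies in $\Omega$, so $h_N(l')\geq-C$. It follows that $h_N(l)/R_N$ is bounded. After passing to a subsequence, $h_N/R_N$ converges on every staircase in $\Omega$.

Extend the limit of convergent sequences to a linear functional $\Lim$ on all real sequences, and define $m=\Lim(m_N/R_N)$ on $\G$. Then \eqref{box} holds for $m$ and $\mu$ on every box with boundary in $\G^\circ$, and $h=\lim h_N/R_N$. The gap of an $(n+1)$-chain for $m$ is thus the limit of its gaps for $m_N/R_N$. These are at most $C/R_N$, which tends to $0$.

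It remains to see that $m$ is equivariant. Put $a_N(\gamma,x)=-\log\|\gamma\hat\xi^*(x)\|$ and $b_N(\gamma,y)=-\log\|\gamma\hat\xi(y)\|$, using the action and the limit maps of $\rho_N$. The identities
\begin{align*}
m(\gamma x,\gamma y)&=m(x,y)+a(\gamma,x)+b(\gamma,y),\\
a(\gamma\eta,x)&=a(\gamma,\eta x)+a(\eta,x)
\end{align*}
hold for $m_N,a_N,b_N$. They are linear, so they hold for $m$, $a=\Lim(a_N/R_N)$ and $b=\Lim(b_N/R_N)$. On $\G^\circ\times\R$, declare the constants to be flat along vertical segments and the functions $m+\text{constant}$ to be flat along horizontal ones. By the two identities, $\gamma(x,y,t)=(\gamma x,\gamma y,t+a(\gamma,x))$ is an action which preserves flat sections. This is an equivariant bundle with curvature $\mu$ and potential $m$.
\end{proof}

Together with Lemma \ref{complex}, this completes the proof of Theorem \ref{dimension theorem}.

\begin{thebibliography}{BCLS18}

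\bibitem[Bon88]{Bon88} F. Bonahon. The geometry of Teichm\"uller space via geodesic currents. \emph{Invent. Math.} 92 (1988), 139--162.

\bibitem[BCLS18]{BCLS18} M. Bridgeman, R. Canary, F. Labourie, and A. Sambarino. Simple root flows for Hitchin representations. \emph{Geom. Dedicata} 192 (2018), 57--86.

\bibitem[BIPP21]{BIPP21} M. Burger, A. Iozzi, A. Parreau, and M. B. Pozzetti. Positive crossratios, barycenters, trees and applications to maximal representations. arXiv:2103.17161.

\bibitem[BKR96]{BKR96} R. E. Burkard, B. Klinz, and R. Rudolf. Perspectives of Monge properties in optimization. \emph{Discrete Appl. Math.} 70 (1996), 95--161.

\bibitem[DM22]{DM22} L. De Rosa and D. Mart\'inez-Granado. Dual spaces of geodesic currents. arXiv:2211.05164.

\bibitem[DSS10]{DSS10} J. Delon, J. Salomon, and A. Sobolevski. Fast transport optimization for Monge costs on the circle. \emph{SIAM J. Appl. Math.} 70 (2010), 2239--2258.

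\bibitem[DSS05]{DSS05} M. Develin, F. Santos, and B. Sturmfels. On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52 (2005), 213--242.

\bibitem[GN18]{GN18} S. Gaubert and A. Niv. Tropical totally positive matrices. \emph{J. Algebra} 515 (2018), 511--544.

\bibitem[GG64]{GG64} P. C. Gilmore and R. E. Gomory. Sequencing a one state-variable machine: a solvable case of the traveling salesman problem. \emph{Oper. Res.} 12 (1964), 655--679.

\bibitem[GW12]{GW12} O. Guichard and A. Wienhard. Anosov representations: domains of discontinuity and applications. \emph{Invent. Math.} 190 (2012), 357--438.

\bibitem[Hit92]{Hit92} N. J. Hitchin. Lie groups and Teichm\"uller space. \emph{Topology} 31 (1992), 449--473.

\bibitem[KV06]{KV06} O. M. Katkova and A. M. Vishnyakova. On sufficient conditions for the total positivity and for the multiple positivity of matrices. \emph{Linear Algebra Appl.} 416 (2006), 1083--1097.

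\bibitem[Lab06]{Lab06} F. Labourie. Anosov flows, surface groups and curves in projective space. \emph{Invent. Math.} 165 (2006), 51--114.

\bibitem[Lab07]{Lab07} F. Labourie. Cross ratios, surface groups, $\mathrm{PSL}(n,\R)$ and diffeomorphisms of the circle. \emph{Publ. Math. IH\'ES} 106 (2007), 139--213.

\bibitem[MS91]{MS91} J. W. Morgan and P. B. Shalen. Free actions of surface groups on $\R$-trees. \emph{Topology} 30 (1991), 143--154.

\bibitem[Par12]{Par12} A. Parreau. Compactification d'espaces de repr\'esentations de groupes de type fini. \emph{Math. Z.} 272 (2012), 51--86.

\bibitem[PS26]{PS26} B. Pozzetti and J. Shi. Finsler metrics on $1/n$-translation structures on surfaces. arXiv:2604.02243.

\bibitem[Rei25]{Rei25} C. Reid. Boundary currents of Hitchin components. arXiv:2504.12294.

\end{thebibliography}
\end{document}
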